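\documentclass[10pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[british]{babel}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
\title{On the linear span of the \texorpdfstring{$L$}{L}-polynomials of curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ballini, Lombardo and Verzobio that, for every $g\geq 1$ and every prime power $q$, the $L$-polynomials of the curves of genus $g$ over $\F_q$ span a $\Q$-vector space of dimension $g+1$. The proof consists in reducing an Euler product modulo $2$. It makes no use of Jacobians, and one argument covers all characteristics.

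\medskip

\noindent\textit{Keywords. }$L$-polynomials, hyperelliptic curves, Euler products

\noindent\textit{2020 Mathematics subject classification.} Primary 11G20; Secondary 14G10.
\end{abstract}

\section{Introduction}

Fix a prime power $q$ and an integer $g\geq 1$. Unless they are called affine, our curves are smooth, projective and geometrically irreducible. A variety $X$ over $\F_q$ has a zeta function
\[
Z(X,t)=\exp\Bigl(\sum_{m\geq 1}\#X(\F_{q^m})\frac{t^m}{m}\Bigr),
\]
and the $L$-polynomial of a curve $C/\F_q$ is $P_C(t)=(1-t)(1-qt)Z(C,t)$. Its shape is described by a classical consequence of the Riemann--Roch theorem, due to Schmidt \cite{Schmidt} (see \cite[Theorem 5.1.15]{Stichtenoth}):

\begin{lemma}\label{lemma: functional equation}
If $C/\F_q$ has genus $g$, then $P_C(t)=\sum_{i=0}^{2g}a_it^i$ for integers $a_i$ such that $a_{g+i}=q^ia_{g-i}$ for $0\leq i\leq g$.
\end{lemma}

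\begin{definition}
Let $L_g(\F_q)\subseteq\Q[t]$ be the $\Q$-span of the polynomials $P_C(t)$, where $C$ runs over the curves of genus $g$ over $\F_q$.
\end{definition}

Kaczorowski and Perelli \cite[Remark 8]{KP} conjectured that the coefficients $a_i$ satisfy no homogeneous linear relations beyond those implied by Lemma \ref{lemma: functional equation}. This was proved by Ballini, Lombardo and Verzobio \cite[Theorem 1.4]{BLV}, and our purpose is to give a simpler proof of their result:

\begin{theorem}\label{thm: main}
For every prime power $q$ and every $g\geq 1$ we have $\dim_\Q L_g(\F_q)=g+1$.
\end{theorem}

The argument of \cite[\S 5]{BLV} exhibits $g+1$ hyperelliptic curves whose $L$-polynomials are linearly independent modulo $2$. It identifies $P_C(t)$ with the reversed characteristic polynomial of Frobenius on a Tate module of the Jacobian, and then divides into two separate proofs. For odd $q$ it computes the Galois action on the $2$-torsion of the Jacobian. For even $q$ it combines a theorem of Gonz\'alez \cite{Gonzalez}, which relates the $2$-rank to the characteristic polynomial, with a formula for the $2$-rank of a hyperelliptic curve \cite{CST}.

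We keep the idea of using hyperelliptic curves and working modulo $2$. Our curves are those of \cite{BLV} when $q$ is odd, and a variant of theirs when $q$ is even. All the results on Jacobians, however, are replaced by the congruence
\[
(1-t^e)^2\equiv 1-t^{2e}\pmod 2.
\]
It says that a split prime and an inert prime contribute the same factor to the zeta function modulo $2$, whatever the characteristic. We then discard the terms of degree greater than $g$. This removes the remaining difference between odd and even $q$: in both cases our $g+1$ polynomials, multiplied by $1-qt$, become
\[
1,\quad 1-t,\quad 1-t^2,\quad\ldots,\quad 1-t^g,
\]
and these are visibly independent. As in \cite{BLV}, the proof produces an explicit basis of $L_g(\F_q)$.

We do not claim the underlying congruence (Lemma \ref{lemma: mod 2}) as new. Grouping the Euler factors of a quadratic function field by splitting type goes back to Artin \cite{Artin}; see \cite[Proposition 2.5]{AK} for a recent account. For odd $q$ the congruence was obtained from the $2$-torsion of the Jacobian in \cite[Lemma 5.3]{BLV} and by Costa et al.\ \cite[\S 2]{Costa}, who remark that it has an analogue for even $q$. Closest to our treatment is the work of Hall \cite[\S 2]{Hall}, who reduces the Euler product modulo $r$ for Galois covers of prime degree $r$ different from the characteristic, with a different application in view. For odd $q$, our proof of Lemma \ref{lemma: mod 2} is the case $r=2$ of that computation. For covers of degree equal to the characteristic, Shiomi \cite{Shiomi} has used zeta functions to reprove the Deuring--Shafarevich formula. Our contribution is to observe that this elementary computation, carried out in all characteristics and truncated in degree $g$, is enough for the whole of Theorem \ref{thm: main}.

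After recalling two standard facts, we prove the congruence in Section \ref{sec: mod 2} and the theorem in Section \ref{sec: proof}.

\subsection{Notation and classical results}

The letter $\pi$ always denotes a monic irreducible polynomial in $\F_q[x]$. Collecting the points of a variety $X/\F_q$ into Galois orbits gives the Euler product
\[
Z(X,t)=\prod_{w}\bigl(1-t^{\deg w}\bigr)^{-1}\in 1+t\Z[[t]],
\]
where $w$ runs over the closed points of $X$. For the affine line this reads
\begin{equation}\label{eq: line}
\prod_\pi\bigl(1-t^{\deg\pi}\bigr)^{-1}=(1-qt)^{-1}.
\end{equation}

We also use the standard model of a hyperelliptic curve. The following fact is textbook material, and we recall its proof only for completeness.

\begin{lemma}\label{lemma: model}
Let $f,h\in\F_q[x]$ satisfy $\deg f=2g+1$ and $\deg h\leq g$ (we allow $h=0$). If the affine curve $U\colon y^2+h(x)y=f(x)$ is smooth, then it is the complement of one $\F_q$-rational point in a curve $C/\F_q$ of genus $g$.
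\end{lemma}

\begin{proof}
We work over $\overline{\F}_q$. For a polynomial $u(x)$, the degree of $u^2+hu$ is either even or at most $2g$, so $u^2+hu\neq f$ and $U$ is irreducible. Its smooth completion $C$ is obtained by adding the poles of $x$. At such a pole, of order $e\leq 2$, the equation forces $y$ to have a pole of order greater than $ge$, and hence of order exactly $(2g+1)e/2$. Thus $e=2$, so the pole is unique and therefore $\F_q$-rational. The regular functions on $U$ have the form $u(x)+v(x)y$, so their pole orders are the numbers $2i$ and $2g+1+2i$ with $i\geq 0$. Exactly $g$ positive integers are missing, so $C$ has genus $g$ by the Weierstrass gap theorem \cite[Theorem 1.6.8]{Stichtenoth}.
\end{proof}

\section{The \texorpdfstring{$L$}{L}-polynomial of a hyperelliptic curve modulo \texorpdfstring{$2$}{2}}\label{sec: mod 2}

In this section and the next, $q$ may be odd or even.

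\begin{lemma}\label{lemma: mod 2}
Let $f,h,U,C$ be as in Lemma \ref{lemma: model}, and suppose that $\Delta=h^2+4f$ is non-zero. Then
\[
(1-qt)P_C(t)\equiv\prod_{\pi\mid\Delta}\bigl(1-t^{\deg\pi}\bigr)\pmod 2.
\]
\end{lemma}

\begin{proof}
Let $\pi$ have degree $e$. The closed points of $U$ above $\pi$ correspond to the distinct irreducible factors of $y^2+hy-f$ over the finite field $\F_q[x]/(\pi)$, a factor of degree $j$ giving a point of degree $je$. This quadratic has discriminant $\Delta\bmod\pi$, so there are two cases.
\begin{enumerate}
\item If $\pi\nmid\Delta$, it has two distinct linear factors or is irreducible. The points above $\pi$ then contribute $(1-t^e)^{-2}$ or $(1-t^{2e})^{-1}$ to $Z(U,t)$, and these two series agree modulo $2$.
\item If $\pi\mid\Delta$, it is the square of a linear factor, because finite fields are perfect. The contribution is then $(1-t^e)^{-1}=(1-t^e)^{-2}(1-t^e)$.
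\end{enumerate}
Multiplying over all $\pi$ and using \eqref{eq: line}, we find
\[
Z(U,t)\equiv(1-qt)^{-2}\prod_{\pi\mid\Delta}\bigl(1-t^{\deg\pi}\bigr)\pmod 2.
\]
Since $C\setminus U$ is one rational point, $Z(U,t)=(1-t)Z(C,t)=P_C(t)/(1-qt)$, and the lemma follows.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{thm: main}}{1.3}}\label{sec: proof}

By Lemma \ref{lemma: functional equation}, an element of $L_g(\F_q)$ is determined by its coefficients of degree at most $g$, so $\dim_\Q L_g(\F_q)\leq g+1$. It remains to find $g+1$ curves of genus $g$ with linearly independent $L$-polynomials.

Set $f_0=1$, and for $1\leq n\leq 2g+1$ choose a monic irreducible polynomial $f_n\in\F_q[x]$ of degree $n$. For $0\leq d\leq g$ consider the affine curve
\begin{equation}\label{eq: curves}
y^2+hy=f,\qquad\text{where}\quad f=f_d\,f_{2g+1-d}\quad\text{and}\quad
h=\begin{cases}0&\text{if $q$ is odd,}\\ f_d&\text{if $q$ is even.}\end{cases}
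\end{equation}
The polynomial $f$ is separable, since $d\leq g<2g+1-d$. The discriminant $\Delta=h^2+4f$ equals $4f$ for odd $q$ and $f_d^2$ for even $q$. In either case it is non-zero, and
\begin{equation}\label{eq: Delta}
f_d\mid\Delta\qquad\text{and}\qquad\Delta\mid f^2.
\end{equation}

The affine curve \eqref{eq: curves} is smooth. Indeed, a singular point $(a,b)$ would satisfy $2b+h(a)=0$ and $f'(a)=h'(a)b$. Then $\Delta(a)=(2b+h(a))^2=0$, so $f(a)=0$ by \eqref{eq: Delta}. This gives in turn $h(a)=0$, $b=0$ and $f'(a)=0$, contrary to the separability of $f$. By Lemma \ref{lemma: model}, the completion $C_d$ of \eqref{eq: curves} is a curve of genus $g$.

By \eqref{eq: Delta}, the only $\pi$ of degree at most $g$ that divides $\Delta$ is $f_d$ if $d\geq 1$, and there is none if $d=0$. Lemma \ref{lemma: mod 2} therefore gives the following equalities in $\F_2[t]/(t^{g+1})$:
\[
(1-qt)P_{C_0}(t)=1,\qquad (1-qt)P_{C_d}(t)=1-t^d\quad(1\leq d\leq g).
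\]
The right-hand sides are linearly independent over $\F_2$. A non-trivial $\Q$-linear relation among the $P_{C_d}(t)$ could be scaled to have coprime integer coefficients, and would then give a non-trivial $\F_2$-linear relation among these right-hand sides. Hence $P_{C_0}(t),\ldots,P_{C_g}(t)$ are linearly independent over $\Q$, and they form a basis of $L_g(\F_q)$. \qed

\begin{remark}
Without the truncation, Lemma \ref{lemma: mod 2} recovers the congruences that are obtained by two different methods in \cite{BLV}. For odd $q$ it gives \cite[Corollary 5.4]{BLV}. For even $q$ it reads $P_C(t)\equiv\prod_{\pi\mid h}(1-t^{\deg\pi})\pmod 2$. When $h$ is irreducible of degree $r$, this is the congruence $P_C(t)\equiv 1+t^r\pmod 2$ derived from \'etale cohomology in \cite[Remark 5.5]{BLV}.
\end{remark}

\end{document}
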